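\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\cn}{\overline{\nabla}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Helicoids and Catenoids via Normal Speed]
{Helicoids and Catenoids in $M\times\R$ via Normal Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53B25 (primary), 53C42 (secondary).}
\keywords{helicoid -- catenoid -- product space -- normal speed.}

\begin{abstract}
Given a Riemannian manifold $M^n$, we give a short proof of the uniqueness
theorem of de Lima and Roitman for vertical helicoids in $M\times\R$.
We regard the horizontal sections of a hypersurface as moving in $M$ with
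normal speed $v$ and mean curvature $h$. We show that the minimal, harmonic
and maximal equations are the cases $\eps=1,0,-1$ of the single equation
$\dot v+(v^2+\eps)h=0$, so that any two of them force $h=\dot v=0$.
The same computation shows that vertical helicoids with totally geodesic
sections are locally twistings, and characterizes the hypersurfaces whose
height gradient is a principal direction. Finally, we obtain vertical
catenoids from an ordinary differential equation which is regular at the neck.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we revisit the helicoids and catenoids of a product
$M\times\R$, which R.~F.~de Lima and P.~Roitman introduced in \cite{dLR} for an
arbitrary Riemannian manifold $M^n$. Our aim is a simpler proof of their main
result, the uniqueness of vertical helicoids \cite[Theorems 1 and 2]{dLR}.
Leaving aside horizontal points and hypersurfaces of constant angle, it
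characterizes vertical helicoids among minimal hypersurfaces in three ways: by
having minimal horizontal sections, by being maximal for the Lorentzian product
metric (if spacelike), and by being graphs of harmonic functions (if graphs).

The Lorentzian characterization goes back to O.~Kobayashi \cite{kobayashi} for
$M=\R^2$, and to Kim, Koh, Shin and Yang \cite{kim} for $\s^2$ and $\h^2$.
Albujer and Caballero \cite{AC} compared the two mean curvatures of a spacelike
surface by splitting its tangent planes along the level curves and their
orthogonal trajectories. That splitting appears in \cite{dLR}, and we use it
too. Overlapping results for products are due to Alarc\'on, Al\'{\i}as and dos
Santos \cite{AAS}. We know that work only through its mention in other papers,
so our comparison of proofs is with \cite{dLR}.

The proof in \cite{dLR} rests on three separate computations. The first relates
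the shape operator of the hypersurface to that of its sections. The second finds
the matrix of the Lorentzian shape operator. The third expands two divergence
formulas for graphs. We replace all three by one application of the product rule
(Lemma \ref{lem-main}), in which no unit normal of the hypersurface is
differentiated. The point is to measure the second fundamental form along the
\emph{horizontal} normal of the sections. The resulting form does not depend on
the coefficient $\eps$ in the metric $\langle\,,\,\rangle_M+\eps\,dt^2$, and the
minimal, harmonic and maximal equations express the vanishing of its trace for
$\eps=1,0,-1$.

The ingredients are classical. Second fundamental forms relative to a
transversal field belong to affine differential geometry \cite{NS}. Viewing a
hypersurface as a normal motion of its sections is standard in the theory of
membranes (see, e.g., Bordemann and Hoppe \cite{BH}). It is also well known that
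harmonic graphs are the zero mean curvature surfaces of the degenerate, or
isotropic, metric $\eps=0$ (see, e.g., \cite{kishida}). Our contribution is to
combine them into one argument.

Regarding catenoids, the relevant hypersurfaces are those whose height gradient
is a principal direction. They were described by Tojeiro \cite{tojeiro} when $M$
is a space form, and in general by Garnica, Palmas and Ruiz-Hern\'andez
\cite{GPR} and in \cite[Theorems 6 and 7]{dLR}. Our lemma gives this description
as well, without assuming that the hypersurface is a graph. As a result,
rotational catenoids can be built with no gluing.

The text is arranged as follows. Section \ref{sec-prelim} fixes the notation,
and Section \ref{sec-lemmas} contains the basic computation. The main theorem is
proved at the start of Section \ref{sec-helicoids}, from Lemma \ref{lem-main}
alone. The rest of that section and Sections \ref{sec-canonical} and
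\ref{sec-catenoids} reprove, by the same method, Theorems 4--8 of \cite{dLR}.
No result of the works cited above is used in the proofs.

\section{Preliminaries}\label{sec-prelim}

Let $M^n$, $n\ge2$, be a smooth Riemannian manifold, with connection and gradient
denoted by $D$. On $M\times\R$ we consider the forms
\[
g_\eps=\langle\,,\,\rangle_M+\eps\,dt^2,\qquad \eps\in\{1,0,-1\},
\]
and write $\langle\,,\,\rangle=g_1$. The product connection $\cn$ is the
Levi-Civita connection of both $g_1$ and $g_{-1}$. Vectors orthogonal to
$\partial_t$ are called \emph{horizontal}. Since $\partial_t$ is parallel,
covariant derivatives of horizontal fields are horizontal.

Let $\Sigma\subset M\times\R$ be a smooth immersed hypersurface with unit normal
$N$, shape operator $A=-\cn N$ and mean curvature $H_\Sigma=\operatorname{trace}A$.
Its \emph{height function} is $\xi=t|_\Sigma$, and its \emph{angle function} is
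$\Theta=\langle N,\partial_t\rangle$. \emph{We assume throughout that $\Sigma$
has no horizontal points}, that is, the gradient $\nabla\xi$ never vanishes.
The \emph{horizontal sections} $\Sigma_t=\xi^{-1}(t)$ are then hypersurfaces of
$M\times\{t\}$. Let $\eta$ be their horizontal unit normal, with
$\langle\eta,N\rangle<0$, and let $h$ be their (non normalized) mean curvature
with respect to $\eta$. Note that $\eta$ is transversal to $\Sigma$, and that
\begin{equation}\label{eq-tangent}
\text{a horizontal vector orthogonal to $\eta$ is tangent to $\Sigma_t$, hence to $\Sigma$.}
\end{equation}

The tangent field $Z=\nabla\xi/\|\nabla\xi\|^2$ is orthogonal to the sections and
satisfies $Z(\xi)=1$. Therefore
\[
Z=\partial_t+v\eta
\]
for a smooth function $v$ on $\Sigma$, which we call the \emph{normal speed} of
the sections. We write $\dot v=Z(v)$.

\section{Basic Lemmas}\label{sec-lemmas}

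For fields $U,V$ tangent to $\Sigma$, define $\sigma(U,V)$ by
\begin{equation}\label{eq-sigma}
\cn_UV\equiv\sigma(U,V)\,\eta \pmod{T\Sigma}.
\end{equation}
Then $\sigma$ is a symmetric tensor, because $\cn$ is torsion free.

\begin{lemma}\label{lem-main}
If $X,Y$ are tangent to the sections and $V$ is tangent to $\Sigma$, then
\[
\sigma(X,Y)=\langle\cn_XY,\eta\rangle\quad\text{and}\quad\sigma(V,Z)=V(v).
\]
Moreover, $g_\eps$ is nondegenerate on $T\Sigma$ exactly where $v^2+\eps\ne0$,
and there
\begin{equation}\label{eq-trace}
\operatorname{trace}_{g_\eps}\sigma=h+\frac{\dot v}{v^2+\eps}\,.
\end{equation}
\end{lemma}

\begin{proof}
The first equality follows from \eqref{eq-tangent}, since $\cn_XY$ is horizontal.
So does the second, since
\[
\cn_VZ=V(v)\eta+v\cn_V\eta
\]
and $\cn_V\eta$ is horizontal and orthogonal to $\eta$. Finally, adding $Z$ to an
orthonormal basis of $T\Sigma_t$ gives a basis of $T\Sigma$ in which
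$g_\eps=\operatorname{diag}(1,\dots,1,v^2+\eps)$. Taking the trace in this basis
gives \eqref{eq-trace}.
\end{proof}

The next lemma is not needed for the main theorem. We set $W=\sqrt{1+v^2}$, and
write $\nabla^tv$ for the gradient of $v|_{\Sigma_t}$.

\begin{lemma}\label{lem-aux}
We have $\cn_Z\eta=-\nabla^tv$ and $\langle AU,V\rangle=-\sigma(U,V)/W$.
If $\lambda$ denotes the normal curvature of $\Sigma$ in the direction
$\nabla\xi$, then
\begin{equation}\label{eq-aux}
\Theta=\frac vW,\qquad \lambda=-\frac{\dot v}{W^3},\qquad
H_\Sigma=\lambda-\frac hW\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq-tangent}, $\cn_Z\eta$ is tangent to the sections. If $X$ is a field
tangent to them, $\cn_ZX$ is horizontal, so
$\langle\cn_Z\eta,X\rangle=-\langle\eta,\cn_ZX\rangle=-\sigma(Z,X)=-X(v)$.
For the rest, note that $N=(v\partial_t-\eta)/W$, take the inner product of
\eqref{eq-sigma} with $N$, and apply Lemma \ref{lem-main}.
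\end{proof}

\section{Vertical Helicoids in $M\times\R$}\label{sec-helicoids}

We begin by recalling the terminology of \cite{dLR}.

\begin{definition}
A hypersurface $\Sigma$ with no horizontal points and nonconstant $\Theta$ is a
\emph{vertical helicoid} if its horizontal sections are minimal and $\nabla\xi$
is an asymptotic direction of $\Sigma$.
\end{definition}

A hypersurface is \emph{spacelike} if $g_{-1}$ is positive definite on it. It is
\emph{zero mean isocurved} if, in addition, its mean curvature vanishes for both
$g_1$ and $g_{-1}$. A function $u$ on a domain of $M$ is \emph{horizontally
homothetic} if $\langle Du,D\|Du\|\rangle=0$.

\begin{example}
For the helicoid $(x,t)\mapsto(x\cos t,x\sin t,t)$ of $\R^3$, the field $Z$ is the
coordinate field of $t$, and $v=\pm x$. Thus $h=\dot v=0$: each point of the
rotating line moves with constant speed.
\end{example}

We can now prove the main theorem, which comprises \cite[Theorems 1 and 2]{dLR}.

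\begin{theorem}\label{th-main}
For a hypersurface $\Sigma\subset M\times\R$ with no horizontal points and
nonconstant angle function, the following are equivalent:
\begin{itemize}
\item[\rm i)] $\Sigma$ is a vertical helicoid.
\item[\rm ii)] $\Sigma$ is minimal and so are all its horizontal sections.
\end{itemize}
When $\Sigma$ is spacelike, they are also equivalent to:
\begin{itemize}
\item[\rm iii)] $\Sigma$ is zero mean isocurved.
\end{itemize}
When $\Sigma$ is the graph of a function $u$ on a domain $\Omega\subset M$, they
are also equivalent to each of:
\begin{itemize}
\item[\rm iv)] $u$ is harmonic and $\Sigma$ is minimal.
\item[\rm v)] $u$ is harmonic and horizontally homothetic.
\end{itemize}
\end{theorem}

\begin{proof}
Set $E_\eps=\dot v+(v^2+\eps)h$.

Let $\eps=1$, or let $\eps=-1$ and $\Sigma$ be spacelike. By \eqref{eq-sigma}, the
second fundamental form of $\Sigma$ for $g_\eps$ is $\sigma\,\eta^\perp$, where
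$\eta^\perp\neq0$ is the $g_\eps$-normal part of $\eta$. By Lemma \ref{lem-main},
the mean curvature for $g_\eps$ vanishes if and only if $E_\eps=0$, and
$\nabla\xi$ is asymptotic if and only if $\sigma(Z,Z)=\dot v=0$.

Now let $\Sigma$ be the graph of $u$, so that $F=u-t$ vanishes on $\Sigma$. From
$Z(F)=0$ we get $v\,\eta(u)=1$. Hence $v\ne0$ and $Du=\eta/v$. As $dt$ is
parallel, for $U,V$ tangent to $\Sigma$ we have
\[
\operatorname{Hess}u\,(\pi_*U,\pi_*V)=U(VF)-(\cn_UV)F=-\sigma(U,V)/v,
\]
where $\pi\colon(\Sigma,g_0)\to\Omega$ is the projection, an isometry. By
\eqref{eq-trace}, $u$ is harmonic if and only if $E_0=0$. Also, $Du=\pi_*Z/v^2$ and
$\|Du\|=1/|v|$, so $u$ is horizontally homothetic if and only if $\dot v=0$.

The five statements therefore read:
\begin{gather*}
\text{i) } h=\dot v=0,\qquad \text{ii) } h=E_1=0,\qquad
\text{iii) } E_1=E_{-1}=0,\\
\text{iv) } E_0=E_1=0,\qquad \text{v) } E_0=\dot v=0.
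\end{gather*}
Each is a pair of independent homogeneous linear equations in $(h,\dot v)$; for
(v), recall that $v\neq0$. Hence each is equivalent to $h=\dot v=0$.
\end{proof}

\begin{remark}
The nonconstancy of $\Theta$ plays no role in the argument, other than being part
of the definition of a helicoid. In (iii), it suffices that $g_{-1}$ be
nondegenerate on $\Sigma$, so timelike hypersurfaces are covered too.
\end{remark}

\subsection{Vertical Helicoids as Twistings}

If $\Gamma_t$ is a (local) one-parameter group of isometries of $M$ and
$L\subset M$ is a hypersurface, the set of points $(\Gamma_t(p),t)$, $p\in L$, is
called a \emph{twisting} of $L$. The following result is \cite[Theorem 4]{dLR}.

\begin{theorem}
A vertical helicoid with nonvanishing angle function and totally geodesic
horizontal sections is locally, up to a vertical translation, a twisting of one
of its sections.
\end{theorem}

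\begin{proof}
Locally, $\Sigma$ is a graph and $Z$ projects to the nowhere vanishing field
$K=v\eta$ on a domain of $M$. Let $X$ be tangent to the sections. We have
$\cn_X\eta=0$ and $\dot v=0$, so Lemma \ref{lem-aux} gives
\[
D_XK=X(v)\eta\quad\text{and}\quad D_KK=\cn_Z(v\eta)=-v\nabla^tv.
\]
Thus $\langle D_XK,X\rangle$, $\langle D_KK,K\rangle$ and
$\langle D_XK,K\rangle+\langle D_KK,X\rangle$ all vanish, that is, $K$ is a Killing
field. If $\Gamma_t$ is its flow, the integral curves of $Z$ issuing from
$\Sigma_0$ are $t\mapsto(\Gamma_t(p),t)$.
\end{proof}

The next example recovers \cite[Theorem 5]{dLR} without coordinates. The
corresponding twisted cones are due to Choe and Hoppe \cite{CH}.

\begin{example}[\emph{Twisted Clifford tori}]
In $\s^{2m+1}\subset\R^{m+1}\times\R^{m+1}$, $m\ge1$, consider the minimal Clifford
torus $L=\{\|x\|=\|y\|\}$, with unit normal $\eta=(x,-y)$, and the Killing field
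$K=c(-y,x)$, $c>0$. The twisting $\Sigma$ of $L$ by the flow of $K$ is properly
embedded, being the image of $L\times\R$ under a diffeomorphism of
$\s^{2m+1}\times\R$.

The isometric flow of $\partial_t+K$ preserves $\Sigma$ and $v$, so it suffices to
compute at $t=0$. There $Z=\partial_t+K-K^\top$, where $K^\top$ is the part of $K$
tangent to $L$. Hence
\[
v=\langle K,\eta\rangle=-2c\langle x,y\rangle\quad\text{and}\quad
\dot v=-K^\top(v).
\]
Along $L$, the derivatives of the function $\langle x,y\rangle$ in the directions
$K$ and $\eta$ are $c(\|x\|^2-\|y\|^2)=0$ and
$\langle x,y\rangle-\langle x,y\rangle=0$. Since $K^\top=K-v\eta$, we get
$\dot v=0$. The range of $v$ is $[-c,c]$, so $\Sigma$ is a vertical helicoid. Its
spacelike part $\{v^2>1\}$ is nonempty precisely when $c>1$.
\end{example}

\section{Hypersurfaces with a Canonical Direction}\label{sec-canonical}

Let $f\colon L\to M$ be a hypersurface, and let $\gamma_p$ be the unit speed
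geodesic leaving $f(p)$ along a chosen unit normal field. Suppose that the
\emph{parallel} maps $f_s(p)=\gamma_p(s)$ are immersions for $s$ in an open
interval $I$. By the Gauss lemma, $\eta_s=\gamma_p'(s)$ is a unit normal to $f_s$.
We denote the corresponding mean curvature by $H_s$, and call the family
\emph{isoparametric} if each $H_s$ is constant on $L$.

Given a smooth function $b\colon J\to I$ on an open interval $J$, let $\Sigma[b]$ be
the hypersurface parametrized by
\[
\Psi(p,t)=(f_{b(t)}(p),t),\qquad (p,t)\in L\times J,
\]
and oriented so that $\eta=\eta_{b(t)}$. It has no horizontal points. When $b'>0$,
it is called in \cite{dLR} an \emph{$(f_s,a)$-graph}, where $a=b^{-1}$.

\begin{theorem}\label{th-canonical}
A hypersurface with no horizontal points has $\nabla\xi$ as a principal direction
if and only if it is locally of the form $\Sigma[b]$. On $\Sigma[b]$ one has
$v=b'(t)$, so $\Theta$ and $\lambda$ depend only on $t$. In particular, the
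hypersurfaces of this class with nonvanishing $\Theta$ are those which are locally
$(f_s,a)$-graphs.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem-main} and \ref{lem-aux}, $\nabla\xi$ is principal if and only if
$\sigma(X,Z)=X(v)$ vanishes for all $X$ tangent to the sections, that is, if and
only if $v$ is locally a function of $t$. On $\Sigma[b]$, the field
$\Psi_t=\partial_t+b'\eta$ is orthogonal to the sections, so it equals $Z$, and
$v=b'(t)$.

Conversely, suppose that $v=v(t)$ near a point of $\Sigma_{t_0}$. Let $f$ be the
inclusion in $M$ of a small piece of that section, and set $b(t)=\int_{t_0}^tv$.
By Lemma \ref{lem-aux}, along the integral curve $(c(t),t)$ of $Z$ through
$(p,t_0)$ we have
\[
c'=v(t)\eta,\qquad D\eta/dt=0.
\]
The pair $(\gamma_p(b(t)),\gamma_p'(b(t)))$ solves the same system with the same
initial data. Hence $c(t)=f_{b(t)}(p)$, and $\Sigma$ is locally $\Sigma[b]$.

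The remaining claims follow from \eqref{eq-aux}: we have $\Theta\neq0$ if and only
if $b'\ne0$, and we can then arrange $b'>0$ by reversing the orientation.
\end{proof}

\begin{remark}
If $\Theta$ is a constant other than $\pm1$, then $v$ is constant. So $\Sigma$ is
locally a vertical cylinder ($v=0$) or an $(f_s,a)$-graph with $a'$ constant. This
is the classification of constant angle hypersurfaces given in \cite{dLR}.
\end{remark}

\begin{theorem}\label{th-cmc}
The hypersurface $\Sigma[b]$ has constant mean curvature $H$ if and only if each
$f_{b(t)}$ has constant mean curvature and
\begin{equation}\label{eq-ode}
b''+(1+b'^2)H_b+(1+b'^2)^{3/2}H=0.
\end{equation}
For an $(f_s,a)$-graph, the function $\varrho(s)=a'\Theta\in(0,1)$ satisfies
$a'=\varrho/\sqrt{1-\varrho^2}$, and \eqref{eq-ode} is equivalent to
$\varrho'=H_s\varrho+H$.
\end{theorem}

\begin{proof}
By \eqref{eq-aux}, $H_\Sigma=-b''/W^3-H_b/W$, where $W=\sqrt{1+b'^2}$. Only $H_b$ can
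depend on $p$ on the right-hand side, which proves the first claim. If $b'>0$, then
$a'=1/b'$ and $\varrho=1/W$. Thus $a'=\varrho/\sqrt{1-\varrho^2}$ and
$d\varrho/ds=-b''/W^3=H_\Sigma+H_s\varrho$.
\end{proof}

\section{Vertical Catenoids in $M\times\R$}\label{sec-catenoids}

We close with the other class of minimal hypersurfaces introduced in \cite{dLR}.

\begin{definition}
A hypersurface with no horizontal points and nonconstant $\Theta$ is a
\emph{vertical catenoid} if $\nabla\xi$ is a principal direction with curvature
$\lambda\neq0$, and each horizontal section has constant mean curvature
$h=\lambda/\sqrt{1-\Theta^2}$.
\end{definition}

By \eqref{eq-aux}, the last equality says that $H_\Sigma=0$. Hence $\Sigma[b]$ is a
vertical catenoid if and only if it is minimal and $b''$ never vanishes.

\begin{theorem}
There is a vertical catenoid in $M\times\R$ if and only if $M$ has an isoparametric
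family whose mean curvatures $H_s$ are not all zero.
\end{theorem}

\begin{proof}
By Theorem \ref{th-canonical}, a vertical catenoid is locally some $\Sigma[b]$ with
$b''\ne0$. The range of $b$ then contains an open interval. By Theorem
\ref{th-cmc}, the $f_s$ with $s$ in that interval have constant nonzero mean
curvature. Conversely, given such a family with $H_{s_0}\ne0$, solve
\eqref{eq-ode} with $H=0$, $b(0)=s_0$ and $b'(0)=0$. Near $t=0$ we have $b''\neq0$,
so $\Sigma[b]$ is a vertical catenoid there.
\end{proof}

Equation \eqref{eq-ode} is regular where $b'=0$. So the catenoids of
\cite[Theorem 8]{dLR}, obtained there by gluing two graphs defined by improper
integrals, come in one smooth piece.

\begin{theorem}
Let $M$ be a Hadamard manifold whose geodesic spheres centered at a point $o$ have
constant mean curvature. For each $r>0$, there is a properly embedded vertical
catenoid in $M\times\R$, diffeomorphic to $\s^{n-1}\times\R$ and symmetric about
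$M\times\{0\}$, whose sections are spheres centered at $o$, the smallest having
radius $r$.
\end{theorem}

\begin{proof}
Let $f_s$, $s>0$, be the sphere of radius $s$ with its outward normal. Geodesic
spheres of a Hadamard manifold are strictly convex, so $H_s<0$. Let $b$ be the
maximal solution of \eqref{eq-ode} with $H=0$, $b(0)=r$ and $b'(0)=0$. By
uniqueness, $b$ is an even function on an interval $(-T,T)$, and $b''>0$.

We claim that $b(t)\to\infty$ as $t\to T$. If $T=\infty$, this follows from
convexity. If $T<\infty$, note that \eqref{eq-ode} gives $(\log W)'=-H_b\,b'$, so
\[
\sqrt{1+b'^2}=\exp\Big(-\int_r^bH_s\,ds\Big).
\]
If $b$ were bounded, $(b,b')$ would stay in a compact subset of
$(0,\infty)\times\R$, contradicting maximality.

It follows that $\Sigma[b]=\{(q,t)\,;\,|t|<T,\ \operatorname{dist}(q,o)=b(t)\}$ is a
closed embedded hypersurface of $M\times\R$, and it has the stated properties.
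\end{proof}

\begin{thebibliography}{99}

\bibitem{AAS} E. M. Alarc\'on, L. J. Al\'{\i}as, F. R. dos Santos,
\emph{A new approach to minimal and maximal hypersurfaces in product spaces},
Results Math. \textbf{74} (2019), 116.

\bibitem{AC} A. L. Albujer, M. Caballero,
\emph{Geometric properties of surfaces with the same mean curvature in $\R^3$ and
$\mathbb{L}^3$}, J. Math. Anal. Appl. \textbf{445} (2017), 1013--1024.

\bibitem{BH} M. Bordemann, J. Hoppe,
\emph{Diffeomorphism invariant integrable field theories and hypersurface motions
in Riemannian manifolds}, arXiv:hep-th/9512001.

\bibitem{CH} J. Choe, J. Hoppe,
\emph{Higher dimensional minimal submanifolds generalizing the catenoid and
helicoid}, Tohoku Math. J. \textbf{65} (2013), 43--55.

\bibitem{dLR} R. F. de Lima, P. Roitman,
\emph{Helicoids and catenoids in $M\times\R$},
Ann. Mat. Pura Appl. \textbf{200} (2021), 2385--2421.
Theorem numbers refer to the preprint arXiv:1901.07936.

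\bibitem{GPR} E. Garnica, O. Palmas, G. Ruiz-Hern\'andez,
\emph{Hypersurfaces with a canonical principal direction}, arXiv:1110.2201.

\bibitem{kim} Y. W. Kim, S.-E. Koh, H. Shin, S.-D. Yang,
\emph{Helicoids in $\s^2\times\R$ and $\h^2\times\R$},
Pacific J. Math. \textbf{242} (2009), 281--297.

\bibitem{kishida} R. Kishida,
\emph{A new framework of zero mean curvature surfaces in the isotropic 3-space},
arXiv:2604.22698.

\bibitem{kobayashi} O. Kobayashi,
\emph{Maximal surfaces in the 3-dimensional Minkowski space $\mathbb{L}^3$},
Tokyo J. Math. \textbf{6} (1983), 297--309.

\bibitem{NS} K. Nomizu, T. Sasaki,
\emph{Affine Differential Geometry}, Cambridge University Press, 1994.

\bibitem{tojeiro} R. Tojeiro,
\emph{On a class of hypersurfaces in $\s^n\times\R$ and $\h^n\times\R$},
Bull. Braz. Math. Soc. \textbf{41} (2010), 199--209.

\end{thebibliography}

\end{document}
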